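\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\allowdisplaybreaks[4]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\Wa}{W^{\rm a}}
\newcommand{\tU}{\widetilde U}
\newcommand{\hV}{\widehat V}
\newcommand{\uc}{\underline c}

\begin{document}

\title[The sharp acoustic threshold for the Navier--Stokes--Euler system]
{The sharp acoustic threshold in the low Mach number limit of a two-phase flow model in $\R^3$}
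\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large a localized sound wave can be in the low Mach number limit of the compressible Navier--Stokes--Euler two-phase system in $\R^3$. The initial data consist of an incompressible flow of order one and an acoustic wave whose velocity has amplitude $\delta/\e$, where $\e$ is the Mach number. The threshold is $\delta|\log\e|=\tau_*$, with a constant $\tau_*$ given by Radon transforms of the acoustic profile. If $\delta|\log\e|\le\tau<\tau_*$ and the incompressible flow is globally regular, then the compressible solution is global and the incompressible limit holds uniformly for large times. The initial energy may be as large as $(\e|\log\e|)^{-2}$. At and above the threshold, the uniform Lipschitz bound fails for every profile. For radial profiles whose Euler phase steepens first and $\delta|\log\e|=\tau>\tau_*$, the solution breaks down at time $\e^{1-\tau_*/\tau+o(1)}$.
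\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
A cloud of particles suspended in a viscous gas, when close to local equilibrium, is described by an isothermal Euler system coupled to the compressible Navier--Stokes equations by a drag force \cite{Choi}. At Mach number $\e$ the model reads
\begin{equation}\label{NSE}
\left\{
\begin{aligned}
&\partial_s\rho^\e+\dv(\rho^\e u^\e)=0,\\
&\partial_s(\rho^\e u^\e)+\dv(\rho^\e u^\e\otimes u^\e)+\e^{-2}\nabla P(\rho^\e)=Lu^\e+\kappa n^\e(\omega^\e-u^\e),\\
&\partial_sn^\e+\dv(n^\e\omega^\e)=0,\\
&\partial_s(n^\e\omega^\e)+\dv(n^\e\omega^\e\otimes\omega^\e)+\e^{-2}\nabla n^\e=\kappa n^\e(u^\e-\omega^\e),
\end{aligned}\right.
\end{equation}
for $(s,x)\in\R^+\times\R^3$, with $(\rho^\e,u^\e,n^\e,\omega^\e)\to(1,0,1,0)$ as $|x|\to\infty$. Here $P(\rho)=A\rho^\gamma$, $L=\mu\Delta+(\mu+\lambda)\nabla\dv$, and
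\[
A>0,\quad\gamma\ge1,\quad\mu>0,\quad2\mu+\lambda>0,\quad\kappa>0.
\]
We reserve the letter $t$ for the acoustic time $s/\e$. The formal limit of \eqref{NSE} as $\e\to0$ is
\begin{equation}\label{INC}
\left\{
\begin{aligned}
&\partial_su+u\cdot\nabla u+\nabla\pi_1=\mu\Delta u+\kappa(\omega-u),&&\dv u=0,\\
&\partial_s\omega+\omega\cdot\nabla\omega+\nabla\pi_2=\kappa(u-\omega),&&\dv\omega=0.
\end{aligned}\right.
\end{equation}

System \eqref{INC} contains no sound, and the basic question about the limit is how much sound the data may carry. The Euler phase has no viscosity, so a sufficiently loud wave should steepen before the drag can absorb it. This paper locates the transition for localized waves, including its constant.

\subsection{Related literature}
For fixed $\e$, small global solutions of \eqref{NSE} were constructed by Choi \cite{Choi}. Li and Shou \cite{LS} obtained them in critical spaces, together with optimal decay rates. Hong and Jong \cite{HJ} studied the limit in which only the viscous phase becomes incompressible. The starting point of this paper is the work of Li, Ni, Zhang and Zhang \cite{LNZZ}. They obtained global estimates for \eqref{NSE}, uniform in $\e$, when $(\frac{\rho^\e-1}\e,u^\e,\frac{n^\e-1}\e,\omega^\e)$ is initially small in $H^3$. They also proved convergence to \eqref{INC} for well-prepared data, whose acoustic part is $O(\e)$. For a single fluid, the theory goes back to Klainerman and Majda \cite{KM} and Ukai \cite{Ukai}. Global results for viscous flows with large acoustic data of fixed size are due to Danchin \cite{Danchin} and Fujii \cite{Fujii}.

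Much larger waves have been studied in the absence of dissipation. John \cite{John87} and H\"ormander \cite{Hor} proved that solutions of size $\delta$ to quasilinear wave equations in $\R^3$ live at least until time $\exp((\tau_*-o(1))/\delta)$, where $\tau_*$ is computed from the radiation field. For radial solutions this is optimal \cite{John85,Hor}. For the compressible Euler equations, Sideris proved breakdown \cite{Sid85} and related the lifespan to the incompressible limit \cite{Sid91}. Hou and Yin \cite{HY} showed that the lifespan is at least of the order of the smaller of $\exp(c/\delta)$ and the inverse size of the vorticity. In the scaling of \eqref{NSE}, with vorticity of order one, this covers a bounded interval of time.

Vector fields have been combined with a small viscosity in \cite{JS,CLLM}. Rousset and Sun \cite{RS} proved global stability for the Navier--Stokes--Poisson system, uniformly in the viscosity, when the rotational part of the data is small compared with the viscosity; see \cite{SXZ} for Riesz interactions. In those two works the interaction potential improves the dispersion, and the admissible size of the potential part does not depend on the viscosity. We are not aware of an earlier threshold result for \eqref{NSE}.

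\subsection{Formal derivation of the threshold}
Fix $f_j,g_j\in C_c^\infty(\{|x|<R_0\})$, $j=1,2$, and divergence-free fields $u_0,\omega_0$. We consider the data
\begin{equation}\label{data}
\begin{aligned}
\rho^\e|_{s=0}&=1+\delta f_1+\e\tilde\rho_0,&u^\e|_{s=0}&=u_0+\frac\delta\e\nabla g_1+\tilde u_0,\\
n^\e|_{s=0}&=1+\delta f_2+\e\tilde n_0,&\omega^\e|_{s=0}&=\omega_0+\frac\delta\e\nabla g_2+\tilde\omega_0,
\end{aligned}
\qquad\eta:=\|(\tilde\rho_0,\tilde u_0,\tilde n_0,\tilde\omega_0)\|_{H^3}.
\end{equation}
Both $\delta>0$ and the perturbation may depend on $\e$. The usual ill-prepared data correspond to $\delta=\e$. Set
\[
c_1=\sqrt{P'(1)},\quad\beta_1=\frac{\gamma-1}2,\quad c_2=1,\quad\beta_2=0.
\]
To leading order, the sound wave in phase $j$ has velocity potential $(\delta/\e)\phi^0_j$, where
\begin{equation}\label{wave}
\partial_t^2\phi_j^0=c_j^2\Delta\phi_j^0,\qquad(\phi_j^0,\partial_t\phi_j^0)|_{t=0}=(g_j,-c_j^2f_j).
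\end{equation}
Write $x=r\theta$ with $\theta\in\mathbb S^2$. For large $t$ one has $\phi_j^0\approx r^{-1}F_j(r-c_jt,\theta)$, with the radiation field
\[
F_j=-\frac1{4\pi}\big(c_j\mathcal Rf_j+\partial_\sigma\mathcal Rg_j\big),\qquad\mathcal Rf(\sigma,\theta)=\int_{x\cdot\theta=\sigma}f\dd S.
\]
The nonlinearity deforms $F_j$ in the slow time $\zeta=\delta\log t$ according to
\begin{equation}\label{HJ}
\partial_\zeta\Phi_j+\frac{1+\beta_j}{2c_j}(\partial_\sigma\Phi_j)^2=0,\qquad\Phi_j|_{\zeta=0}=F_j.
\end{equation}
The derivative $\partial_\sigma\Phi_j$ solves Burgers' equation, so $\Phi_j$ is smooth exactly for $\zeta<\tau_j$, where
\begin{equation}\label{tau}
\tau_j=\frac{c_j}{(1+\beta_j)\max_{\sigma,\theta}(-\partial_\sigma^2F_j)},\qquad\tau_*=\min\{\tau_1,\tau_2\}.
\end{equation}
Under $(\sigma,\theta)\mapsto(-\sigma,-\theta)$, the function $\mathcal Rf_j$ is even and $\partial_\sigma\mathcal Rg_j$ is odd. Since $F_j$ has compact support, it follows that $\tau_j=\infty$ only if $f_j=g_j=0$.

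Viscosity and drag become effective at $t\sim1/\e$, that is, at $\zeta\approx\delta|\log\e|$. This suggests that dissipation arrives in time precisely when $\delta|\log\e|<\tau_*$.

\subsection{Main results}
Let $T^\e\in(0,\infty]$ be the maximal time of existence, in the variable $s$, of the $H^3$ solution of \eqref{NSE}, \eqref{data} with positive densities. We make the following assumption on the limit flow.
\begin{itemize}
\item[(H)] System \eqref{INC} with data $(u_0,\omega_0)$ has a solution $V=(u,\omega)\in C([0,\infty);H^4)\cap L^\infty(\R^+;H^4)$.
\end{itemize}
No smallness is required in (H). It holds, in particular, if $(u_0,\omega_0)\in H^4$ is small in $H^3$; see Section \ref{S4}. Define
\begin{equation}\label{modulus}
\varpi(\delta)=\delta|\log\delta|+\sup_{0\le s\le1}\|V(s)\|_{H^4(|x|\ge\delta^{-1/2})}.
\end{equation}
Since $V([0,1])$ is compact in $H^4$, we have $\varpi(\delta)\to0$ as $\delta\to0$. Let $\mathbb P$ denote the Leray projection.

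\begin{thm}[Global low Mach number limit below the threshold]\label{T1}
Assume {\rm(H)} and let $0<\tau<\tau_*$. There are $\e_0,\eta_0,C>0$ such that $T^\e=\infty$ whenever
\[
0<\e\le\e_0,\qquad0<\delta\le\frac{\tau}{|\log\e|},\qquad\eta\le\eta_0.
\]
Moreover, for all $s\ge0$,
\begin{align}
\|(\mathbb Pu^\e-u,\mathbb P\omega^\e-\omega)(s)\|_{H^3}&\le C\big(\eta+\varpi(\delta)+\e\big),\label{T1a}\\
\Big\|\Big(\frac{\rho^\e-1}\e,u^\e-u,\frac{n^\e-1}\e,\omega^\e-\omega\Big)(s)\Big\|_{W^{1,\infty}}&\le C\Big(\frac{\delta(1+s)^{1/4}}{\e+s}+\eta+\varpi(\delta)+\e\Big),\label{T1b}
\end{align}
and
\begin{equation}\label{T1c}
\int_0^1\|\nabla(u^\e,\omega^\e)(s)\|_{L^\infty}\dd s\le C.
\end{equation}
\end{thm}

\begin{rem}
If $\eta\to0$, then $(u^\e,\omega^\e)\to(u,\omega)$ uniformly on $[s_0,\infty)\times\R^3$ for every $s_0>0$. The acoustic part of the data may have size $\tau/(\e|\log\e|)$. In \cite{LNZZ} it is bounded by a small constant for global existence, and by $O(\e)$ for convergence. The constant $\tau_*$ does not depend on $\mu,\lambda,\kappa$ or $V$.
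\end{rem}

The next two results concern families of data with
\begin{equation}\label{family}
\e\to0,\qquad\delta\to0,\qquad\eta\to0.
\end{equation}
The first shows, for every profile, that \eqref{T1c} holds only below the threshold.

\begin{thm}[Loss of the Lipschitz bound]\label{T2}
Assume {\rm(H)}, \eqref{family}, $\tau_*<\infty$ and $\liminf\delta|\log\e|\ge\tau_*$. Then
\[
\liminf\delta\log\frac{T^\e}\e\ge\tau_*\qquad\text{and}\qquad\int_0^{\min\{1,T^\e\}}\|\nabla(u^\e,\omega^\e)(s)\|_{L^\infty}\dd s\longrightarrow\infty.
\]
\end{thm}

\begin{thm}[Breakdown above the threshold]\label{T3}
Let $u_0=\omega_0=0$, and let the profiles and the perturbations in \eqref{data} be spherically symmetric. Assume \eqref{family}, $\tau_2<\infty$ and $\liminf\delta|\log\e|>\tau_2$. Then $T^\e<\infty$ for small $\e$, and
\[
\limsup\delta\log\frac{T^\e}\e\le\tau_2.
\]
If also $\tau_2\le\tau_1$, then $\delta\log(T^\e/\e)\to\tau_*$.
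\end{thm}

\begin{rem}
Take a radial profile with $\tau_2\le\tau_1$, for instance any nonzero one with $f_1=g_1=0$. Take $u_0=\omega_0=0$, $\eta=0$ and $\delta=\tau/|\log\e|$. For small $\e$, Theorems \ref{T1} and \ref{T3} give
\[
T^\e=\infty\quad\text{if }\tau<\tau_*,\qquad\qquad T^\e=\e^{1-\tau_*/\tau+o(1)}\quad\text{if }\tau>\tau_*.
\]
We prove actual breakdown only under spherical symmetry. We also do not decide whether the solution is global when $\tau_1\le\tau\le\tau_2$. In that range the viscous phase steepens first, and Theorem \ref{T2} shows that uniform regularity is lost.
\end{rem}

\subsection{Strategy of the proofs}
In the acoustic time, the sound wave has size $\delta$. The vortical flow, the viscosity and the friction all have size $\e$, which may be exponentially smaller. Following an idea of Rousset and Sun \cite{RS}, we first solve an auxiliary system in which the dissipative terms are linearized. Its solution $W$ stays irrotational.

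The main step is the estimate
\[
\|\nabla W(t)\|_{L^\infty}\lesssim\delta(1+t)^{-1}(1+\e t)^{-1/4}\qquad\text{for all }t\ge0.
\]
Its time integral is of order $\delta|\log\e|$. We use rotations, the scaling field and the weighted derivatives $(1+\e t)^{1/2}\nabla$, so that a single energy measures both dispersion and dissipation. Interior decay is obtained in the manner of Klainerman and Sideris \cite{KS} and Sideris and Thomases \cite{ST}. The drag obstructs that argument for $t\gg1/\e$, and we control it by a fixed-time identity for the scaling field. The argument does not distinguish between $c_1=c_2$ and $c_1\ne c_2$.

To reach the constant $\tau_*$, we compare $W$ up to time $\delta/\e$ with an approximate solution of the John--H\"ormander type. After that time, the remaining integral of the gradient is only $O(\delta|\log\delta|)$.

We then add the incompressible flow, with the pressure corrector used in \cite{LNZZ}. The sound wave leaves the vortical region quickly, so the sum solves the full system up to an error $o(\e)$. An $H^3$ energy estimate completes the proof of Theorem \ref{T1}.

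Theorem \ref{T3} is proved by showing that two outgoing characteristics of the Euler phase must meet, as in \cite{John85}. The viscous phase may be very steep by then. We use only its energy inequality.

\subsection{Outline of this paper}
Section \ref{S2} fixes the notation and rewrites the system. Section \ref{S3} constructs the potential flow, and Section \ref{S4} collects estimates for the limit system. Theorem \ref{T1} is proved in Section \ref{S5}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S6}.

\section{Preliminaries}\label{S2}

\subsection{Notations}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\R^3)$. We assume $0<\e\le\frac12$ and put
\[
\jt=1+t,\qquad m=m(t)=1+\e t,\qquad\uc=\min\{c_1,c_2\}.
\]
The letters $C$ and $\nu$ denote large and small positive generic constants. These constants, and those implied by $\lesssim$, may depend on the physical parameters, the profiles, $V$ and $\tau$. They never depend on $\e,\delta,\eta$ or time.

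\subsection{Acoustic variables}
Let $t=s/\e$ and $U=(a_1,v_1,a_2,v_2)$, where
\[
a_1=\int_1^{\rho^\e}\frac{\sqrt{P'(z)}}z\dd z,\qquad v_1=\e u^\e,\qquad a_2=\log n^\e,\qquad v_2=\e\omega^\e.
\]
Since $\sqrt{P'(\rho^\e)}=c_1+\beta_1a_1$, system \eqref{NSE} becomes
\begin{equation}\label{Ueq}
\partial_tU+\A U=Q(U,U)+\e\B U+\e\N(U).
\end{equation}
The $j$-th pairs of components of $\A U$ and $Q(U,U')$ are
\[
(\A U)_j=c_j(\dv v_j,\nabla a_j),\qquad
Q(U,U')_j=-\big(v_j\cdot\nabla a_j'+\beta_ja_j\dv v_j',\ v_j\cdot\nabla v_j'+\beta_ja_j\nabla a_j'\big).
\]
Further, $\B=\B_1+\B_2$ and
\begin{gather*}
\B_1U=(0,Lv_1,0,0),\qquad\B_2U=\kappa(0,v_2-v_1,0,v_1-v_2),\\
\N(U)=\big(0,\ p_1(a)Lv_1+p_2(a)(v_2-v_1),\ 0,\ 0\big).
\end{gather*}
Here $p_1=1/\rho^\e-1$ and $p_2=\kappa(n^\e/\rho^\e-1)$ are smooth functions of $a=(a_1,a_2)$ near $0$, and they vanish at $0$.

We use the standard local theory for symmetric hyperbolic--parabolic systems \cite{Kaw}. Data in $H^3$ with densities bounded away from zero generate a unique solution $U\in C([0,T);H^3)$ with $\nabla v_1\in L^2_{\rm loc}([0,T);H^3)$. This solution continues as long as its $H^3$ norm stays bounded and its densities stay bounded away from zero.

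\subsection{Analytic tools}
We need the following standard inequalities:
\begin{gather}
\|h\|_{L^\infty}\lesssim\|\nabla h\|^{1/2}\|\nabla^2h\|^{1/2},\qquad\|fh\|_{H^3}\lesssim\|\nabla f\|_{H^2}\|h\|_{H^3}\quad(f,h\in H^3),\label{prod}\\
|\langle fh,z\rangle_{H^3}|\lesssim\|f\|_{H^2}\|h\|_{H^2}\|\nabla z\|_{H^3},\label{tri}\\
r^2\int_{\mathbb S^2}|h(r\theta)|^2\dd\theta\le2\|h\|\,\|\nabla h\|.\label{trace}
\end{gather}
In \eqref{tri}, the term without derivatives is bounded by $\|f\|_{L^3}\|h\|\|z\|_{L^6}$. In the other terms one derivative is moved onto $z$. Inequality \eqref{trace} follows by integrating from $r$ to $\infty$.

For $Y=(a_1,v_1,a_2,v_2)$ we define
\[
d(Y)^2=\|\nabla v_1\|^2+\|v_1-v_2\|^2,\qquad d(\nabla Y)^2=\sum_id(\partial_iY)^2,\qquad J(Y)=\sum_j\langle v_j,\nabla a_j\rangle.
\]
The functional $J$ is the usual device for recovering the dissipation of the densities \cite{MN}.

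\begin{lem}\label{L21}
We have $\langle\A Y,Y\rangle=0$ and $-\langle\B Y,Y\rangle\ge\nu d(Y)^2$. Moreover,
\begin{equation}\label{sym}
|\langle\B_iY,Y'\rangle|\lesssim d(Y)d(Y'),\quad\|\B_iY\|\lesssim d(Y)+d(\nabla Y),\quad|\langle Q(U,Y),Y\rangle|\lesssim\int|\nabla U||Y|^2\dd x.
\end{equation}
If $\partial_tY+\A Y=H$, then
\begin{equation}\label{cross}
\frac{\rm d}{{\rm d}t}J(Y)+\nu\|\nabla Y\|^2\lesssim d(Y)^2+d(\nabla Y)^2+\|H\|\,\|\nabla Y\|.
\end{equation}
\end{lem}

\begin{proof}
The first assertions follow by integration by parts, since $\mu>0$, $2\mu+\lambda>0$, and $Q(U,\cdot)$ has symmetric coefficient matrices. For \eqref{cross}, we compute
\[
\frac{\rm d}{{\rm d}t}J(Y)=\sum_j\Big(-c_j\|\nabla a_j\|^2+c_j\|\dv v_j\|^2+\langle H_{v_j},\nabla a_j\rangle-\langle\dv v_j,H_{a_j}\rangle\Big),
\]
and use $\|\nabla v_2\|\le\|\nabla v_1\|+\|\nabla(v_1-v_2)\|$.
\end{proof}

\section{Uniform regularity of the potential flow}\label{S3}

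Let $W_0$ be the value of $U|_{t=0}$ obtained by setting $u_0=\omega_0=0$ and $\eta=0$ in \eqref{data}. Its components are $\delta(c_jf_j,\nabla g_j)+O(\delta^2)$ in $C_c^\infty(\{|x|<R_0\})$. In this section we solve
\begin{equation}\label{Weq}
\partial_tW+\A W=Q(W,W)+\e\B W,\qquad W|_{t=0}=W_0.
\end{equation}
This is a symmetric hyperbolic system with a constant-coefficient dissipative term. By the usual energy estimates with polynomial weights in $x$, its solution exists and is smooth in $t$ with values in the Schwartz class as long as $\|W\|_{H^3}$ is bounded.

The curls $\xi_j$ of the two velocities satisfy the linear homogeneous system
\[
\partial_t\xi_1+\curl(\xi_1\times v_1)=\e\mu\Delta\xi_1+\e\kappa(\xi_2-\xi_1),\qquad\partial_t\xi_2+\curl(\xi_2\times v_2)=\e\kappa(\xi_1-\xi_2).
\]
They vanish initially, and hence for all time. We say that $W$ is \emph{irrotational}.

\subsection{Vector fields}
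Let $S=t\partial_t+x\cdot\nabla$. Let $\Omega_i$ act by $\Omega_ia=(x\times\nabla)_ia$ on scalars and by $\Omega_iv=(x\times\nabla)_iv-e_i\times v$ on vectors. These operators preserve irrotationality. For $\Gamma^I=\Omega_{i_1}\cdots\Omega_{i_p}S^q$ put $|I|=p+q$, and define
\[
\|Y\|_N=\sum_{|\alpha|+|I|\le N}m^{|\alpha|/2}\|\partial^\alpha\Gamma^IY\|,\qquad|Y|_N=\sum_{|\alpha|+|I|\le N}m^{|\alpha|/2}\|\partial^\alpha\Gamma^IY\|_{L^\infty},
\]
where $\partial^\alpha$ is a spatial derivative. We have $[\Omega_i,S]=0$, and $[\Omega_i,\partial_k]$ and $[S,\partial_k]$ are constant combinations of spatial derivatives. So the fields can be reordered without changing the number of spatial derivatives.

Let $\widetilde\Gamma^I$ be $\Gamma^I$ with $S$ replaced by $S+1$. The operators $\Omega_i$ commute with $\A,\B_1,\B_2$ and obey the Leibniz rule for $Q$. In addition,
\begin{gather*}
(\partial_t+\A)S=(S+1)(\partial_t+\A),\qquad(S+1)Q(Y,Y')=Q(SY,Y')+Q(Y,SY'),\\
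(S+1)\B_1=\B_1(S-1),\qquad(S+1)\B_2=\B_2(S+1).
\end{gather*}
Therefore $X_{\alpha,I}=\partial^\alpha\Gamma^IW$ satisfies, with constant coefficients $b_{i,I,I'}$,
\begin{equation}\label{comm}
(\partial_t+\A-\e\B)X_{\alpha,I}=\partial^\alpha\widetilde\Gamma^IQ(W,W)+\e\sum_{i=1,2}\sum_{|I'|<|I|}b_{i,I,I'}\B_iX_{\alpha,I'}.
\end{equation}
Taking the scalar product with $X_{\alpha,I}$ and using Lemma \ref{L21}, we get
\begin{equation}\label{basic}
\frac12\frac{\rm d}{{\rm d}t}\|X_{\alpha,I}\|^2+\nu\e\,d(X_{\alpha,I})^2\le C\e\sum_{|I'|<|I|}d(X_{\alpha,I'})^2+\big|\langle\partial^\alpha\widetilde\Gamma^IQ(W,W),X_{\alpha,I}\rangle\big|.
\end{equation}

Put $N'=\lfloor N/2\rfloor+1$. We expand by the Leibniz rule and place the factor of lower order in $L^\infty$. The derivative contained in $Q$ yields a factor $m^{-1/2}$, and so
\begin{equation}\label{Q1}
\|Q(W,W)\|_N\lesssim m^{-1/2}|W|_{N'}\|W\|_{N+1}.
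\end{equation}
If $|\alpha|+|I|\le N$, the only term of $\partial^\alpha\widetilde\Gamma^IQ(W,W)$ that can contain a factor of order $N+1$ is $Q(W,X_{\alpha,I})$. Treating that term by \eqref{sym}, we find
\begin{equation}\label{Q2}
\big|\langle\partial^\alpha\widetilde\Gamma^IQ(W,W),X_{\alpha,I}\rangle\big|\lesssim m^{-|\alpha|-1/2}|W|_{N'}\|W\|_N^2.
\end{equation}

\subsection{A priori estimates}
We begin with a pointwise estimate for the linear acoustic system.

\begin{lem}\label{L31}
Let $Y$ be irrotational, smooth and rapidly decaying in $x$, and let $\partial_tY+\A Y=G$. For every $N\ge0$,
\[
\jt m^{-1/4}|Y|_N\lesssim K:=\|Y\|_{N+3}+tm^{-1/2}\|G\|_{N+1}.
\]
\end{lem}

\begin{proof}
For $t\le1$ this is the Sobolev inequality, so let $t\ge1$. Fix $X=\partial^\alpha\Gamma^IY$ with $k=|\alpha|$ and $k+|I|\le N$. Then $\partial_tX+\A X=H:=\partial^\alpha\widetilde\Gamma^IG$. The Sobolev inequality on $\mathbb S^2$ and \eqref{trace} give
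\[
|x|\,|X(x)|\lesssim\sum_{|I'|\le2}\|\Gamma^{I'}X\|_{H^1}\lesssim m^{-k/2}\|Y\|_{N+3}.
\]
This suffices for $|x|\ge\uc t/4$.

Let $\chi=\chi_0(x/t)$ be a smooth cutoff, equal to $1$ for $|x|\le\uc t/4$ and supported in $|x|\le\uc t/2$. For a curl-free field $v$, the identity $\|\nabla(\chi v)\|^2=\|\dv(\chi v)\|^2+\|\curl(\chi v)\|^2$ gives $\|\chi\nabla v\|\le\|\chi\dv v\|+Ct^{-1}\|v\|$. Hence
\[
\uc\|\chi\nabla X\|\le\|\chi\A X\|+Ct^{-1}\|X\|.
\]
On the other hand, $t\A X=x\cdot\nabla X-SX+tH$ and $\|\chi\,x\cdot\nabla X\|\le\frac12\uc t\|\chi\nabla X\|$. We conclude that
\[
t\|\chi\nabla X\|\lesssim\|X\|+\|SX\|+t\|H\|.
\]
Applying this to $X$ and to $\partial_iX$, we obtain
\begin{align*}
t\|\nabla(\chi X)\|&\lesssim m^{-k/2}\big(\|Y\|_{N+1}+t\|G\|_N\big)\lesssim m^{(1-k)/2}K,\\
t\|\nabla^2(\chi X)\|&\lesssim m^{-(k+1)/2}\big(\|Y\|_{N+2}+t\|G\|_{N+1}\big)+t^{-1}\|X\|\lesssim m^{-k/2}K.
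\end{align*}
The first inequality in \eqref{prod} now gives $t\|\chi X\|_{L^\infty}\lesssim m^{1/4-k/2}K$.
\end{proof}

To apply Lemma \ref{L31} to $W$ for all time, we need decay of the relative velocity. The scaling field provides it.

\begin{lem}\label{L32}
Let $N\ge3$. If $\|W(t)\|_{N+3}$ is smaller than a constant depending only on $N$ and the physical parameters, then
\[
|W(t)|_N\lesssim\jt^{-1}m^{1/4}\|W(t)\|_{N+3}.
\]
\end{lem}

\begin{proof}
Let $X=X_{\alpha,I}$ with $|\alpha|+|I|\le N+1$. Since $t\partial_t=S-x\cdot\nabla$,
\[
\frac t2\frac{\rm d}{{\rm d}t}\|X\|^2=\langle SX,X\rangle+\frac32\|X\|^2.
\]
We insert this into \eqref{basic} multiplied by $tm^{|\alpha|}$, and argue by induction on $|I|$. The result is
\[
\e t\,m^{|\alpha|}d(X)^2\lesssim\big(\|W\|_{N+2}+t\|Q(W,W)\|_{N+1}\big)^2.
\]
Together with the trivial bound $\|\B_2W\|_{N+1}\lesssim\|W\|_{N+1}$, this yields
\[
m^{1/2}\|\B_2W\|_{N+1}\lesssim\|W\|_{N+2}+t\|Q(W,W)\|_{N+1}.
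\]
Also $\|\B_1W\|_{N+1}\lesssim m^{-1}\|W\|_{N+3}$.

Apply Lemma \ref{L31} with $G=\e\B W+Q(W,W)$, and use $\e t\le m$. Since $(N+1)'\le N$, estimate \eqref{Q1} gives
\[
\jt m^{-1/4}|W|_N\lesssim\|W\|_{N+3}+t\|Q(W,W)\|_{N+1}\lesssim\|W\|_{N+3}+tm^{-1/2}|W|_N\|W\|_{N+2}.
\]
The last term is absorbed by the left-hand side.
\end{proof}

The next lemma is the energy estimate. Set $D_0=\sum_{|\alpha|+|I|\le N}d(X_{\alpha,I})^2$.

\begin{lem}\label{L33}
For $N\ge1$ there is a functional $E(t)$, equivalent to $\|W(t)\|_N^2$ uniformly in $\e$ and $t$, such that
\[
E'+\nu\e D_0\le Cm^{-1/2}|W|_{N'}E.
\]
\end{lem}

\begin{proof}
Write $G_N=m^{-1/2}|W|_{N'}\|W\|_N^2$. For $0\le k\le N$, let $\mathcal S_k$ be the set of pairs $(\alpha,I)$ with $|\alpha|\ge k$ and $|\alpha|+|I|\le N$. Define
\[
e_k=\sum_{\mathcal S_k}\vartheta_1^{|I|}\|X_{\alpha,I}\|^2,\qquad D_k=\sum_{\mathcal S_k}d(X_{\alpha,I})^2,\qquad J_k=\sum_{\substack{(\alpha,I)\in\mathcal S_k\\|\alpha|+|I|\le N-1}}J(X_{\alpha,I}),
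\]
and $e_{N+1}=0$. For a fixed small $\vartheta_1>0$, the sums over $I'$ in \eqref{basic} are absorbed. Using \eqref{Q2}, we get
\[
e_k'+\nu\e D_k\le Cm^{-k}G_N.
\]
Next we apply \eqref{cross} to \eqref{comm} for $|\alpha|+|I|\le N-1$, and use \eqref{sym} and \eqref{Q1}. This gives
\[
J_k'+\nu e_{k+1}\le CD_k+Cm^{-k}G_N,\qquad|J_k|\le Ce_k.
\]
So for a fixed small $\vartheta_2>0$, the quantity $\tilde e_k=e_k+\vartheta_2\e J_k$ is equivalent to $e_k$ and satisfies
\[
\tilde e_k'+\nu\e(D_k+e_{k+1})\le Cm^{-k}G_N.
\]

Put $E=\sum_{k=0}^N\vartheta_3^km^k\tilde e_k$. Since $m\ge1$, this is equivalent to $\|W\|_N^2$. Differentiating $m^k$ produces the term $k\e\vartheta_3^km^{k-1}\tilde e_k$. For small $\vartheta_3$, it is absorbed by the term $\nu\e\vartheta_3^{k-1}m^{k-1}e_k$ coming from the preceding level.
\end{proof}

\subsection{The approximate solution}
Fix $0<\tau<\tau_*$. From now on we consider $T\in[2,\infty]$ such that
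\begin{equation}\label{ell}
\delta\log\ell\le\tau,\qquad\text{where }\ell=\min\{T,1/\e\}.
\end{equation}
Note that $1\le m\le2$ on $[0,\ell]$. Put $t_0=\max\{2,4R_0/\uc\}$.

\begin{lem}\label{L34}
For small $\delta$ there is an irrotational field $\Wa$ on $[0,\ell]\times\R^3$, whose $j$-th pair of components is supported in $\big||x|-c_jt\big|\le R_0$, with the following properties. Let $\mathcal G=\partial_t\Wa+\A\Wa-Q(\Wa,\Wa)$. For every $N$,
\begin{equation}\label{app}
\|\Wa\|_N+\jt|\Wa|_N\lesssim\delta,\qquad\|\mathcal G\|_N\lesssim\delta^2\jt^{-3/2},\qquad\|(W-\Wa)(0)\|_N\lesssim\delta^2.
\end{equation}
For $t\le t_0$, the components of $\Wa$ are $\delta(-c_j^{-1}\partial_t\phi_j^0,\nabla\phi_j^0)+O(\delta^2)$ in every $H^k$. If $\tau_j<\infty$ and $2t_0\le t\le\ell$, its velocity $v_j^{\rm a}$ satisfies
\begin{equation}\label{steep}
\|\nabla v^{\rm a}_j(t)\|_{L^\infty}\ge\frac{\delta}{(1+\beta_j)\,t\,(\tau_j-\delta\log t)}-\frac{C\delta}{t^2}.
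\end{equation}
\end{lem}

\begin{proof}
The construction follows \cite[Section 6.5]{Hor}. We treat each phase separately and drop the index $j$. Put $\sigma=r-ct$ and $\zeta=\delta\log t$.

By Huygens' principle, $\phi^0$ is supported in $|\sigma|\le R_0$. By Friedlander's theorem \cite[Section 6.2]{Hor}, for $t\ge t_0$ we have $\phi^0=r^{-1}\mathfrak F(\sigma,\theta,1/r)$, where $\mathfrak F$ is smooth up to $1/r=0$ and $\mathfrak F(\sigma,\theta,0)=F(\sigma,\theta)$. The solution $\Phi$ of \eqref{HJ} is smooth for $0\le\zeta\le\tau$ and is supported in $|\sigma|\le R_0$.

Choose a smooth function $\chi_1(t)$, equal to $0$ for $t\le t_0$ and to $1$ for $t\ge2t_0$, and set
\[
\phi=\delta\phi^0+\delta\chi_1(t)\,r^{-1}\big(\Phi(\zeta,\sigma,\theta)-F(\sigma,\theta)\big).
\]
Define the components $(a,v)$ of $\Wa$ by $v=\nabla\phi$ and
\[
ca+\tfrac12\beta a^2=-\partial_t\phi-\tfrac12|\nabla\phi|^2,
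\]
where $a$ is the small root. Taking the gradient shows that the velocity equation holds exactly. The residual $\mathcal G_a$ of the density equation satisfies
\begin{equation}\label{res}
(c+\beta a)\mathcal G_a=(c^2\Delta-\partial_t^2)\phi-2\nabla\phi\cdot\nabla\partial_t\phi-2\beta\,\partial_t\phi\,\Delta\phi-\nabla\phi\cdot\nabla^2\phi\nabla\phi-\beta|\nabla\phi|^2\Delta\phi.
\end{equation}
For $t\le2t_0$ we have $\phi=\delta\phi^0+O(\delta^2)$ with all derivatives, on a fixed ball. All the claims for such $t$ follow.

For $t\ge2t_0$, write $h=O_*(B)$ if $h$ is supported in $|\sigma|\le R_0$ and each derivative $\partial_{t,x}^\alpha\Gamma^Ih$ is $O(B)$. We have $S\sigma=\sigma$, $S\theta=0$, $Sr^{-1}=-r^{-1}$ and $S\zeta=\delta$, while the rotations act only on $\theta$. Hence every smooth function $h$ of $(\zeta,\sigma,\theta,1/r)$ supported in $|\sigma|\le R_0$ is $O_*(1)$, and
\[
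\nabla h=\theta h_\sigma+O_*(t^{-1}),\qquad\partial_th=-ch_\sigma+O_*(t^{-1}).
\]
In particular $\phi=\delta r^{-1}\Phi+O_*(\delta t^{-2})$. The support has volume $O(t^2)$, so the first bound in \eqref{app} follows.

The quadratic terms of \eqref{res} equal $2c(1+\beta)\delta^2r^{-2}\Phi_\sigma\Phi_{\sigma\sigma}+O_*(\delta^2t^{-3})$, and the cubic terms are $O_*(\delta^3t^{-3})$. For the linear term we use \eqref{wave}, the bound $\Phi-F=O_*(\delta\log t)$, and $1/t=c/r+O(t^{-2})$. They give
\begin{align*}
(c^2\Delta-\partial_t^2)\phi&=\delta r^{-1}\big(c^2\partial_r^2-\partial_t^2+c^2r^{-2}\Delta_\theta\big)(\Phi-F)\\
&=2c^2\delta^2r^{-2}\Phi_{\zeta\sigma}+O_*(\delta^2t^{-3}\log t).
\end{align*}
The leading terms cancel by \eqref{HJ}. Thus $\mathcal G_a=O_*(\delta^2t^{-3}\log t)$, which implies the second bound in \eqref{app}.

Finally, $\partial_r^2\phi=\delta(ct)^{-1}\Phi_{\sigma\sigma}+O(\delta t^{-2})$. The method of characteristics gives
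\[
\max_{\sigma,\theta}(-\Phi_{\sigma\sigma})=\frac{c}{(1+\beta)(\tau_j-\zeta)},
\]
and \eqref{steep} follows.
\end{proof}

\subsection{Global bounds for the potential flow}

\begin{prop}\label{P35}
Let $0<\tau<\tau_*$. There is $\delta_0>0$ such that, if $\delta\le\delta_0$ and \eqref{ell} holds, then $W$ exists on $[0,T)$ and satisfies
\begin{equation}\label{W1}
\|W(t)\|_{16}+\jt m^{-1/4}|W(t)|_{13}\lesssim\delta,\qquad\e\int_0^TD_0\dd t\lesssim\delta^2,
\end{equation}
where $D_0$ is defined with $N=16$. For $t<\ell$,
\begin{equation}\label{W2}
\|W-\Wa\|_{12}+\jt|W-\Wa|_4\lesssim\delta(\delta+\e t).
\end{equation}
In particular,
\begin{equation}\label{W3}
\int_0^T\|\nabla W\|_{W^{3,\infty}}\dd t\lesssim1,\qquad\int_0^\ell|W-\Wa|_4\dd t\lesssim\delta.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $\|W\|_{16}\le M\delta$ on some interval $[0,T')\subset[0,T)$. The constant $M\ge1$ will be fixed below, and $\delta_0$ will depend on it. In this proof only the constants $C_M$ depend on $M$. By Lemma \ref{L32},
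\begin{equation}\label{boot}
|W|_{13}\le CM\delta\jt^{-1}m^{1/4}.
\end{equation}

\emph{Step 1: comparison with $\Wa$.} For $t<\min\{\ell,T'\}$, the difference $Y=W-\Wa$ solves
\begin{equation}\label{Yeq}
\partial_tY+\A Y=Q(W,Y)+Q(Y,\Wa)+\e\B W-\mathcal G.
\end{equation}
Let $y^2=\sum_{|\alpha|+|I|\le12}\|\partial^\alpha\Gamma^IY\|^2$. Since $m\le2$, $y$ is equivalent to $\|Y\|_{12}$. We commute \eqref{Yeq} with $\partial^\alpha\Gamma^I$, treat the top-order term by \eqref{sym}, and always place $W$ and $\Wa$ in $L^\infty$ in the quadratic terms. This gives
\begin{align*}
y'&\le C\big(|W|_{12}+|\Wa|_{13}\big)y+C\e\|W\|_{14}+C\|\mathcal G\|_{12}\\
&\le CM\delta\jt^{-1}y+CM\e\delta+C\delta^2\jt^{-3/2}.
\end{align*}
By \eqref{ell}, $\int_0^\ell\delta\jt^{-1}\dd t\le1+\tau$. Gronwall's inequality therefore yields
\begin{equation}\label{Y12}
\|Y\|_{12}\le C_M\delta(\delta+\e t).
\end{equation}

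\emph{Step 2: a bound independent of $M$.} Let $t_1=\min\{T',\delta/\e\}$. If $C_M\delta_0$ is small, then \eqref{Y12} gives $\|Y\|_{12}\le\delta$ on $[0,t_1)$. There $\|W\|_{12}\le C\delta$ by \eqref{app}, and hence $|W|_9\le C\delta\jt^{-1}$ by Lemma \ref{L32}. Using \eqref{boot} after time $t_1$, we find
\begin{align*}
\int_0^{T'}m^{-1/2}|W|_9\dd t&\le C(1+\tau)+CM\delta\int_{\delta/\e}^\infty\frac{{\rm d}t}{t(1+\e t)^{1/4}}\\
&\le C(1+\tau)+CM\delta(|\log\delta|+4).
\end{align*}
For small $\delta_0$, the last term is at most $1$.

Lemma \ref{L33} with $N=16$ and $N'=9$ now gives
\[
\sup_{[0,T')}\|W\|_{16}^2+\e\int_0^{T'}D_0\dd t\le K_1^2\delta^2,
\]
with $K_1\ge1$ independent of $M$. We take $M=2K_1$. By continuity, $W$ exists on $[0,T)$ and \eqref{W1} holds.

\emph{Step 3: the remaining bounds.} The first part of \eqref{W2} is \eqref{Y12}. The right-hand side $G$ of \eqref{Yeq} satisfies
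\[
t\|G\|_5\lesssim\delta\|Y\|_6+\e t\delta+\delta^2\lesssim\delta(\delta+\e t),
\]
so Lemma \ref{L31} gives the second part. Finally, \eqref{W3} follows from \eqref{W2}, \eqref{ell} and $\|\nabla W\|_{W^{3,\infty}}\lesssim\delta\jt^{-1}m^{-1/4}$.
\end{proof}

\section{Analysis of the limiting incompressible system}\label{S4}

Write $(V_1,V_2)=(u,\omega)$ and $\pi_j=(-\Delta)^{-1}\dv\dv(V_j\otimes V_j)$, and put $\pi=(\pi_1,\pi_2)$. For $k=3,4$, the standard commutator estimate gives
\begin{equation}\label{Ven}
\frac{\rm d}{{\rm d}s}\|V\|_{H^k}^2+\nu\big(\|\nabla u\|_{H^k}^2+\|u-\omega\|_{H^k}^2\big)\le C\|\nabla V\|_{L^\infty}\|\nabla V\|_{H^{k-1}}^2.
\end{equation}
The dissipation on the left controls $\|\nabla V\|^2_{H^{k-1}}$. So the right-hand side is absorbed whenever $\|\nabla V\|_{L^\infty}$ is small. As in \cite{LNZZ}, this shows that (H) holds for $H^4$ data that are small in $H^3$. For large data, (H) implies the same dissipation bounds.

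\begin{lem}\label{L41}
Assume {\rm(H)}, and put $\Lambda=\|\nabla u\|_{H^4}+\|u-\omega\|_{H^4}$. Then $\Lambda\in L^2(\R^+)$, and
\[
\|\nabla V\|_{H^3}+\|\pi\|_{H^4}\lesssim\min\{1,\Lambda\},\qquad\|\partial_s\pi\|_{H^3}\lesssim\Lambda^2.
\]
\end{lem}

\begin{proof}
The function $\|\nabla u\|^2+\|u-\omega\|^2$ is integrable in time, by the $L^2$ energy identity. It is Lipschitz, since $\partial_sV$ is bounded in $H^2$. Hence it tends to zero. Interpolation with the $H^4$ bound gives $\|\nabla V(s)\|_{L^\infty}\to0$. The right-hand side of \eqref{Ven} with $k=4$ is thus bounded for all $s$ and absorbed for large $s$. This proves $\Lambda\in L^2$.

Next, $\|\nabla V\|_{H^3}\lesssim\min\{1,\Lambda\}$ and $\|\pi\|_{H^4}\lesssim\|V\|_{L^\infty}\|V\|_{H^4}\lesssim\|\nabla V\|_{H^1}$. By \eqref{INC} and \eqref{prod}, we have $\|\partial_sV\|_{H^3}\lesssim\Lambda$. Therefore $\|\partial_s\pi\|_{H^3}\lesssim\|\nabla V\|_{H^2}\|\partial_sV\|_{H^3}\lesssim\Lambda^2$.
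\end{proof}

\section{Quantitative low Mach number limit}\label{S5}

Throughout this section we assume (H) and \eqref{ell}, and we take $\delta$ and $\e$ small. The functions $V$, $\pi$ and $\Lambda$ are evaluated at $s=\e t$. Thus $\e\int_0^\infty\Lambda^2\dd t\lesssim1$. Define
\[
\hV=\Big(\frac{\e\pi_1}{c_1},u,\frac{\e\pi_2}{c_2},\omega\Big),\qquad U^*=(a_1^*,v_1^*,a_2^*,v_2^*)=W+\e\hV,
\]
and put $b=\|Lv_1^*\|_{H^3}+\|v_1^*-v_2^*\|_{H^3}$. Proposition \ref{P35} and Lemma \ref{L41} give
\begin{equation}\label{star}
\|U^*\|_{H^4}\lesssim\delta+\e,\qquad\|\nabla\hV\|_{H^3}\lesssim\Lambda,\qquad b\lesssim\delta+\e\Lambda,\qquad\e\int_0^Tb^2\dd t\lesssim\delta^2+\e^2.
\end{equation}
We first estimate the error that $U^*$ makes in \eqref{Ueq}.

\begin{lem}\label{L51}
The residual $\mathcal F=\partial_tU^*+\A U^*-Q(U^*,U^*)-\e\B U^*-\e\N(U^*)$ satisfies
\[
\int_0^T\|\mathcal F\|_{H^3}\dd t\lesssim\e\big(\varpi(\delta)+\e\big).
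\]
\end{lem}

\begin{proof}
By \eqref{Weq} and \eqref{INC}, we have $\mathcal F=\mathcal F_1-\e\mathcal F_2-\e\N(U^*)$, where
\[
(\mathcal F_1)_j=\Big(\frac{\e^3}{c_j}(\partial_s\pi_j+V_j\cdot\nabla\pi_j),\ \frac{\beta_j\e^4}{c_j^2}\pi_j\nabla\pi_j\Big),\qquad\mathcal F_2=Q(W,\hV)+Q(\hV,W).
\]
Lemma \ref{L41} and \eqref{prod} give $\|\mathcal F_1\|_{H^3}\lesssim\e^3\Lambda^2$. The time integral of this term is $O(\e^2)$.

For $\mathcal F_2$ on $[0,\ell)$, we split $W=(W-\Wa)+\Wa$. By \eqref{W3}, the first part contributes $O(\delta)$ to $\int_0^\ell\|\mathcal F_2\|_{H^3}\dd t$. By Lemma \ref{L34}, the second part is bounded in $H^3$ by
\[
C\delta\jt^{-1}\|\hV(t)\|_{H^4(|x|\ge\uc t-R_0)}.
\]
Over $t\le1/\delta$, this integrates to $O(\delta|\log\delta|)$. For $1/\delta\le t\le\ell$ we have $\e t\le1$ and $\uc t-R_0\ge\delta^{-1/2}$. The norm is then $O(\varpi(\delta)+\e)$, and by \eqref{ell} so is the integral.

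If $\ell<T$, then $\ell=1/\e$. In that case \eqref{W1} and the Cauchy--Schwarz inequality give
\begin{align*}
\int_\ell^T\|\mathcal F_2\|_{H^3}\dd t&\lesssim\int_\ell^T\big(\|W\|_{W^{3,\infty}}\Lambda+\|\nabla W\|_{W^{3,\infty}}\big)\dd t\\
&\lesssim\delta\int_1^\infty\big(s^{-3/4}\Lambda(s)+s^{-5/4}\big)\dd s\lesssim\delta.
\end{align*}

It remains to bound $\N(U^*)$. Let $a^W$ denote the density components of $W$. Then
\[
\|p_i(a^W)\|_{W^{3,\infty}}\lesssim\delta\jt^{-1}m^{1/4},\qquad\|p_i(a^*)-p_i(a^W)\|_{H^3}\lesssim\e^2\Lambda.
\]
Hence $\|\N(U^*)\|_{H^3}\lesssim(\delta\jt^{-1}m^{1/4}+\e^2\Lambda)b$. By \eqref{star}, \eqref{ell} and the Cauchy--Schwarz inequality,
\begin{gather*}
\int_0^\ell\delta\jt^{-1}b\dd t\lesssim\delta+\delta\e^{1/2},\qquad\int_0^T\e^2\Lambda b\dd t\lesssim\e(\delta+\e),\\
\int_\ell^T\delta t^{-1}m^{1/4}b\dd t\lesssim\delta\e^{1/2}\cdot\e^{-1/2}(\delta+\e).
\end{gather*}
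Adding these bounds proves the lemma.
\end{proof}

\begin{prop}\label{P52}
Assume {\rm(H)} and let $0<\tau<\tau_*$. If $\e,\delta,\eta$ are sufficiently small, independently of $T$, and \eqref{ell} holds, then $U$ exists on $[0,T)$ and
\begin{equation}\label{main}
\sup_{0\le t<T}\|U-W-\e\hV\|_{H^3}\le C\e\big(\eta+\varpi(\delta)+\e\big).
\end{equation}
\end{prop}

\begin{proof}
The difference $\tU=(\tilde a_1,\tilde v_1,\tilde a_2,\tilde v_2)=U-U^*$ satisfies $\|\tU(0)\|_{H^3}\lesssim\e(\eta+\e)$ and
\[
\partial_t\tU+\A\tU-\e\B\tU=H:=Q(U,\tU)+Q(\tU,U^*)+\e\big(\N(U)-\N(U^*)\big)-\mathcal F.
\]
Suppose that $\|\tU\|_{H^3}\le\eta_1\e$ on some interval, where $\eta_1\le1$ will be fixed below. Then $\|U\|_{H^3}\lesssim\delta+\e$, so both densities lie in $[\frac12,2]$. Put
\[
\mathcal D_1=\|\nabla\tilde v_1\|_{H^3}^2+\|\tilde v_1-\tilde v_2\|_{H^3}^2,\qquad\mathcal D=\mathcal D_1+\|\nabla\tU\|_{H^2}^2.
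\]

\emph{Step 1: the $H^3$ estimate.} We insert $U=W+\e\hV+\tU$ and $U^*=W+\e\hV$ into the quadratic terms. By \eqref{sym}, \eqref{prod} and the usual commutator estimate,
\begin{align*}
|\langle Q(W,\tU)+Q(\tU,W),\tU\rangle_{H^3}|&\lesssim\|\nabla W\|_{W^{3,\infty}}\|\tU\|_{H^3}^2,\\
\e|\langle Q(\hV,\tU)+Q(\tU,\hV),\tU\rangle_{H^3}|&\lesssim\e\Lambda\|\tU\|_{H^3}\mathcal D^{1/2},\\
|\langle Q(\tU,\tU),\tU\rangle_{H^3}|&\lesssim\|\tU\|_{H^3}\|\nabla\tU\|_{H^2}^2\le\eta_1\e\mathcal D.
\end{align*}
In the last two lines, the undifferentiated terms are bounded using $\int|h||\tU|^2\dd x\le\|h\|\|\tU\|_{L^3}\|\tU\|_{L^6}$, with $h=\nabla\hV$ and $h=\nabla\tU$ respectively.

The only nonzero component of $\N(U)-\N(U^*)$ is paired with $\tilde v_1$. It equals
\[
p_1(a)L\tilde v_1+p_2(a)(\tilde v_2-\tilde v_1)+\big(p_1(a)-p_1(a^*)\big)Lv_1^*+\big(p_2(a)-p_2(a^*)\big)(v_2^*-v_1^*).
\]
By \eqref{tri} and the algebra property of $H^2$,
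\begin{align*}
|\langle\N(U)-\N(U^*),\tU\rangle_{H^3}|&\lesssim(\delta+\e)\mathcal D+b\|\tU\|_{H^3}\mathcal D^{1/2},\\
\|\N(U)-\N(U^*)\|_{H^2}&\lesssim(\delta+\e)\mathcal D^{1/2}+b\|\tU\|_{H^3}.
\end{align*}
Combining these bounds with Lemma \ref{L21}, we obtain
\begin{align*}
\frac{\rm d}{{\rm d}t}\|\tU\|_{H^3}^2+\nu\e\mathcal D_1\lesssim{}&(\eta_1+\delta+\e)\e\mathcal D+\e(\Lambda+b)\|\tU\|_{H^3}\mathcal D^{1/2}\\
&+\|\nabla W\|_{W^{3,\infty}}\|\tU\|_{H^3}^2+\|\mathcal F\|_{H^3}\|\tU\|_{H^3}.
\end{align*}

\emph{Step 2: dissipation of the densities.} By \eqref{prod} and \eqref{star},
\[
\|H\|_{H^2}\lesssim(\delta+\e)\mathcal D^{1/2}+\e b\|\tU\|_{H^3}+\|\mathcal F\|_{H^3}.
\]
Also $\|\B\tU\|_{H^2}^2\lesssim\mathcal D_1$. Therefore \eqref{cross} shows that $\widetilde J=\sum_{|\alpha|\le2}J(\partial^\alpha\tU)$ satisfies
\[
\widetilde J'+\nu\|\nabla\tU\|_{H^2}^2\lesssim\mathcal D_1+(\delta+\e)\mathcal D+\e b\|\tU\|_{H^3}\mathcal D^{1/2}+\|\mathcal F\|_{H^3}\|\tU\|_{H^3}.
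\]

\emph{Step 3: conclusion.} For a fixed small $\vartheta>0$, the functional $\mathcal E=\|\tU\|_{H^3}^2+\vartheta\e\widetilde J$ is equivalent to $\|\tU\|_{H^3}^2$. We now fix $\eta_1$ small and take $\delta$ and $\e$ small. Steps 1 and 2 and Young's inequality give
\[
\mathcal E'+\nu\e\mathcal D\le C\big(\|\nabla W\|_{W^{3,\infty}}+\e\Lambda^2+\e b^2\big)\mathcal E+C\|\mathcal F\|_{H^3}\mathcal E^{1/2}.
\]
By \eqref{W3}, \eqref{star} and Lemma \ref{L41}, the coefficient of $\mathcal E$ has bounded integral over $[0,T)$. Gronwall's inequality and Lemma \ref{L51} then give
\[
\|\tU\|_{H^3}\le C\e\big(\eta+\varpi(\delta)+\e\big).
\]
For small $\eta,\delta,\e$, the right-hand side is at most $\eta_1\e/2$. A continuity argument and the continuation criterion finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $T=\infty$. Then \eqref{ell} is the hypothesis $\delta|\log\e|\le\tau$, which also makes $\delta$ small when $\e$ is small. Proposition \ref{P52} gives $T^\e=\infty$.

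The Leray projection annihilates the velocities of $W$, so \eqref{T1a} follows from \eqref{main}. By \eqref{W1},
\[
\e^{-1}\|W(s/\e)\|_{W^{1,\infty}}\lesssim\frac{\delta(1+s)^{1/4}}{\e+s}.
\]
Together with \eqref{main}, this proves \eqref{T1b}. Finally, the integral in \eqref{T1c} equals $\int_0^{1/\e}\|\nabla(v_1,v_2)\|_{L^\infty}\dd t$. It is bounded by \eqref{W3} and the estimate $\|\nabla(U-W)\|_{L^\infty}\lesssim\e$.
\end{proof}

\section{Sharpness of the threshold}\label{S6}

\subsection{Loss of the Lipschitz bound}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $\tau<\tau_*$ and put $T=\exp(\tau/\delta)$. The hypothesis on $\delta|\log\e|$ gives $\e T\to0$. Hence $\ell=T$ and \eqref{ell} holds. By Proposition \ref{P52}, $T^\e\ge\e T$ for small $\e$. Letting $\tau\uparrow\tau_*$ proves the first assertion.

By \eqref{main} and \eqref{W3},
\[
\int_0^T\|\nabla(U-\Wa)\|_{L^\infty}\dd t\lesssim\e T+\delta\longrightarrow0.
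\]
Choose $j$ with $\tau_j=\tau_*$, and integrate \eqref{steep} over $[2t_0,T]$. We obtain
\[
\liminf\int_0^{\e T}\|\nabla(u^\e,\omega^\e)\|_{L^\infty}\dd s\ge\frac1{1+\beta_j}\log\frac{\tau_*}{\tau_*-\tau}.
\]
The right-hand side tends to infinity as $\tau\uparrow\tau_*$.
\end{proof}

\subsection{Breakdown of radial solutions}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $\tau'$ with $\tau_2<\tau'<\liminf\delta|\log\e|$, and put $T=\exp(\tau'/\delta)$. For small $\e$ we have $\e T\le\exp(-\nu/\delta)$, and in particular $\e\le\delta^2$. Suppose that the solution exists on $[0,T]$ in the acoustic time. We shall reach a contradiction for small $\e$.

The solution is of class $C^1$ in its Euler components, and it is radial by uniqueness. Write $v_2=w(t,r)\theta$, $a_2=q(t,r)$ and $v_1=y(t,r)\theta$. The radiation field $F=F_2$ depends only on $\sigma$. Since $\tau'>\tau_2$, there are $\sigma_1<\sigma_2$ in $[-R_0,R_0]$ with
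\begin{equation}\label{pair}
\sigma_2+\tau'F'(\sigma_2)<\sigma_1+\tau'F'(\sigma_1).
\end{equation}

\emph{Step 1: the viscous phase.} Let $\mathcal H(\rho)=\rho\int_1^\rho(P(z)-P(1))z^{-2}\dd z$. This function is strictly convex and has its minimum $0$ at $\rho=1$. The energy identity for \eqref{NSE} gives, for $t\le T$,
\begin{equation}\label{phys}
\int\Big(\frac{\rho^\e|v_1|^2}2+\mathcal H(\rho^\e)+\frac{n^\e|v_2|^2}2+n^\e\log n^\e-n^\e+1\Big)\dd x+\nu\e\int_0^t\|\nabla v_1\|^2\dd t'\lesssim\delta^2.
\end{equation}
So the set $\{\rho^\e<\frac12\}$ has measure $O(\delta^2)$. Using H\"older's inequality and $\|v_1\|_{L^6}\lesssim\|\nabla v_1\|$ on that set, we get $\|v_1\|_{H^1}\lesssim\delta+\|\nabla v_1\|$. Consequently,
\begin{equation}\label{force}
\e\int_0^T\big(\|v_1\|_{H^1}+\delta\big)\dd t\lesssim\delta\big(\e T+(\e T)^{1/2}\big)\lesssim\delta^2.
\end{equation}

\emph{Step 2: modified Riemann invariants.} With $h=\e\kappa(y-w)$, the Euler phase satisfies
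\[
q_t+wq_r+w_r+\frac{2w}r=0,\qquad w_t+ww_r+q_r=h.
\]
Define $\varphi=-\int_r^\infty w\dd r'$ and $\Psi=-\int_r^\infty h\dd r'$. The integrals converge by the Cauchy--Schwarz inequality, and $\varphi_t+\frac12w^2+q=\Psi$. Put
\[
D_\pm=\partial_t+(w\pm1)\partial_r,\qquad Z_\pm=r(w\pm q)+\varphi.
\]
The equations give
\[
D_\pm\big(r(w\pm q)\big)=w(w\pm q)\mp w+q+rh,\qquad D_\pm\varphi=\tfrac12w^2\pm w-q+\Psi.
\]
The linear terms cancel in the sum, and we obtain
\begin{equation}\label{Z}
D_\pm Z_\pm=w(w\pm q)+\tfrac12w^2+rh+\Psi.
\end{equation}
Conversely,
\begin{equation}\label{inv}
rw=\tfrac12(Z_++Z_-)-\varphi,\qquad rq=\tfrac12(Z_+-Z_-).
\end{equation}

Apply Propositions \ref{P35} and \ref{P52} on the fixed interval $[0,2t_0)$, with any $\tau<\tau_*$. Together with Lemma \ref{L34}, they show that at time $t_0$
\[
(a_2,v_2)=\delta(-\partial_t\phi_2^0,\nabla\phi_2^0)+O(\delta^2)\quad\text{in }H^3.
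\]
For $t\ge R_0$ we have $r\phi_2^0=F(r-t)$. By \eqref{trace} and the Cauchy--Schwarz inequality, uniformly for $r\ge1$,
\begin{equation}\label{Z0}
Z_+(t_0,r)=2\delta F'(r-t_0)+O(\delta^2),\qquad Z_-(t_0,r)=O(\delta^2).
\end{equation}

\emph{Step 3: bounds in the exterior region.} Let $r_i(t)$, $i=1,2$, be the integral curve of $D_+$ with $r_i(t_0)=t_0+\sigma_i$. Consider the region $\mathcal O=\{t_0\le t\le T,\ r\ge r_1(t)\}$. We claim that
\begin{equation}\label{ext}
r(|w|+|q|)\le K\delta\quad\text{in }\mathcal O,
\end{equation}
for a constant $K$ independent of $\e$ and $\delta$. For large $K$, the bound holds at $t=t_0$ with $K/2$ in place of $K$. Suppose that \eqref{ext} holds up to some time, and let $\delta$ be small depending on $K$.

Up to that time we have $|w|\le\frac12$, $n^\e\ge\frac12$ and $r\ge t/2\ge1$ in $\mathcal O$. By \eqref{phys}, $\int_{r_1(t)}^\infty w^2r^2\dd r\le C\delta^2$, with $C$ independent of $K$. Using also \eqref{trace} for $y$, we get
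\begin{equation}\label{phi}
|\varphi|\le C\delta r^{-1/2},\qquad|rh|+|\Psi|\le C\e\big(\|v_1\|_{H^1}+K\delta\big)\quad\text{in }\mathcal O.
\end{equation}

A backward integral curve of $D_+$ that starts in $\mathcal O$ stays in $\mathcal O$ down to $t=t_0$, by uniqueness for ordinary differential equations. The same holds for $D_-$, because $r$ increases backward along its integral curves. On such curves the quadratic terms of \eqref{Z} are $O(K^2\delta^2t^{-2})$. By \eqref{phi} and \eqref{force}, $Z_\pm$ therefore changes by at most $CK^2\delta^2$ along them.

Now \eqref{Z0}, \eqref{inv} and \eqref{phi} give
\[
r(|w|+|q|)\le2\delta\|F'\|_{L^\infty}+C\delta+CK^2\delta^2.
\]
This is at most $K\delta/2$ if we first take $K$ large and then $\delta$ small. The supremum in \eqref{ext} depends continuously on time, by \eqref{trace}. The claim follows.

\emph{Step 4: crossing of characteristics.} By \eqref{ext}, $|r_i(t)-t|\lesssim1+\delta\log T\lesssim1$. Along $r=r_i(t)$, Step 3 gives
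\[
Z_+=2\delta F'(\sigma_i)+O(\delta^2),\qquad Z_-=O(\delta^2).
\]
Hence, by \eqref{inv} and \eqref{phi},
\[
r_i'(t)=1+w=1+\frac{\delta F'(\sigma_i)}t+O\Big(\frac{\delta^2}t+\frac\delta{t^{3/2}}\Big).
\]
Integrating from $t_0$ to $T$ and using $\delta\log T=\tau'$, we find
\[
r_i(T)=T+\sigma_i+\tau'F'(\sigma_i)+O(\delta).
\]
By \eqref{pair}, $r_2(T)<r_1(T)$ for small $\delta$. But $r_1(t_0)<r_2(t_0)$, and distinct integral curves of a $C^1$ vector field cannot meet. This is the desired contradiction.

We have shown that $T^\e\le\e\exp(\tau'/\delta)$ for small $\e$. Letting $\tau'\downarrow\tau_2$ gives the upper bound. If $\tau_2\le\tau_1$, then $\tau_*=\tau_2$, and Theorem \ref{T2} gives the matching lower bound.
\end{proof}

\end{document}
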